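\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\G}{\boldsymbol G}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\gloc}{\gamma_{\mathrm{loc}}}

\begin{document}

\title{No local algorithm beats greedy domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How small a dominating set can a local algorithm find in a random $d$-regular graph?
We prove that the optimal density is $(\log d-\log\log d+\kappa+o(1))/d$ as $d\to\infty$, with an explicit constant $\kappa\approx-1.13$.
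A parallel greedy algorithm attains this value in $O(\log^*d)$ rounds, and no factor of i.i.d.\ on the regular tree does better.
It follows that for large $d$ local algorithms miss the domination number by a linear number of vertices.
The lower bound uses entropy inequalities to put the output of an arbitrary local algorithm in an order in which it progresses no faster than the greedy differential equation.
\hfill{\em MSC: 05C69, 05C80, 60C05, 68W20}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Many of the best known bounds for optimisation problems on random regular graphs come from {\em local algorithms}, in which every vertex decides by inspecting a randomly labelled neighbourhood of bounded radius.
Hatami, Lov\'asz and Szegedy~\cite{HLS} conjectured that such algorithms are asymptotically optimal on these graphs.
Gamarnik and Sudan~\cite{GS} refuted this for independent sets, and Rahman and Vir\'ag~\cite{RV} showed that the loss tends to a factor of two as the degree grows.

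For dominating sets the question has remained open.
Recall that $S$ {\em dominates} a graph $G$ if every vertex belongs to $S$ or has a neighbour in $S$, and that $\gamma(G)$ is the least size of such a set.
On any $d$-regular graph with $n$ vertices, sampling vertices independently and adding those left undominated gives a dominating set of expected size at most $(\log(d+1)+1)n/(d+1)$~\cite{AS}.
For the uniformly random $d$-regular graph $\G_{n,d}$ this is optimal up to a factor that tends to one as $d\to\infty$~\cite{AW}.
So the leading term cannot tell whether local algorithms find minimum dominating sets.
The answer depends on the lower order terms, which we determine here.

The problem is most conveniently posed on the infinite $d$-regular tree $T_d$.
Give its vertices independent labels $\omega_v$, uniform on $[0,1]$.
A {\em factor of i.i.d.}, or simply a {\em factor}, is a family $Y=(Y_v)_{v\in T_d}$ in which $Y_v$ is a fixed measurable function of the isomorphism class of the labelled tree rooted at $v$.
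It has {\em radius} $R$ if this function reads only the labels within distance $R$ of the root.
A random set $S$ is a factor if its indicator is, and its {\em density} is $\pr[o\in S]$ for a fixed vertex $o$.
Let
\[
\gloc(d)=\inf\{\pr[o\in S]:\ S\text{ is a factor that dominates $T_d$ almost surely}\}.
\]
A local algorithm is a rule of the same kind with a fixed finite radius, defined on all $d$-regular graphs.
Almost all neighbourhoods of $\G_{n,d}$ are trees, so $\gloc(d)$ is the best density that local algorithms can approach on $\G_{n,d}$.

\subsection{Results}
Logarithms are natural, $\log^*$ is the iterated logarithm, and
\begin{equation}\label{eqkappa}
\kappa=1+\int_0^1\log(t-1-\log t)\dd t\approx-1.13.
\end{equation}

\begin{theorem}\label{thm_main}
As $d\to\infty$,
\[
\gloc(d)=\frac{\log d-\log\log d+\kappa+o(1)}d.
\]
\end{theorem}

The upper bound comes from a parallel version of the greedy rule, which selects vertices with unusually many undominated neighbours.
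The main content of the theorem is the lower bound.
It holds for every radius, including an infinite one.
Thus lookahead, exchanges of vertices, or any number of rounds of message passing that stays bounded as $n\to\infty$ improve on the greedy density by only $o(1/d)$.

Comparing Theorem~\ref{thm_main} with the true optimum answers the question above for all large degrees.
We write `w.h.p.' for `with probability tending to one as $n\to\infty$'.

\begin{corollary}\label{cor_gap}
For every $\eps>0$ there is $d_0$ such that the following holds for $d\geq d_0$.
If the output $S$ of a local algorithm dominates $\G_{n,d}$ w.h.p., then w.h.p.
\[
|S|\geq\gamma(\G_{n,d})+\frac{\log\log d+\kappa-\eps}d\,n.
\]
\end{corollary}

The algorithm has a very small radius, and its output is a {\em total} dominating set: every vertex has a neighbour in it.
This gives a deterministic bound.

\begin{corollary}\label{cor_girth}
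For every $\eps>0$ there are $C$ and $d_0$ such that every $d$-regular graph on $n$ vertices with $d\geq d_0$ and girth at least $C\log^*d$ has a total dominating set of size at most $(\log d-\log\log d+\kappa+\eps)n/d$.
\end{corollary}

All three statements concern large $d$.
The lower bounds apply to local algorithms, and we make no claim about general polynomial time algorithms.

\subsection{Further related work}
Duckworth and Wormald~\cite{DW} analysed greedy algorithms for independent dominating sets of $\G_{n,d}$ by differential equations, and Hoppen and Wormald~\cite{HW} transferred their bounds to graphs of large girth.
Further bounds for specific degrees appear in~\cite{HM,KSV}.
For large $d$, Harutyunyan, Horn and Verstraete~\cite{HHV} found independent dominating sets of density $(\log d+O(1))/d$ in regular graphs of girth five.
Alon, Bollob\'as, Kim and Vu~\cite{ABKV} studied covers of regular hypergraphs with small codegrees, where the ratio of the edge size to the logarithm of the degree plays a role similar to that of $d/\log d$ here.

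To our knowledge, the only previous lower bounds on $\gloc(d)$ were lower bounds on the domination ratio of $\G_{n,d}$ itself~\cite{AW,BS}.
For binomial random graphs that are not too sparse, Wieland and Godbole~\cite{WG} and Glebov, Liebenau and Szab\'o~\cite{GLS} located the domination number at the first moment threshold, whose second term is $-2\log\log d$.
Corollary~\ref{cor_gap} needs the corresponding upper bound for fixed degree.
We derive it from their second moment calculation and the concentration argument of Frieze~\cite{Frieze}, and claim no novelty for this step.

The lower bound in Theorem~\ref{thm_main} rests on the entropy inequalities for factors due to Bowen~\cite{Bowen} and to Backhausz and Szegedy~\cite{BS}; see also Backhausz, Gerencs\'er and Harangi~\cite{BGH}.
Correlated runs of one algorithm were used in~\cite{GS,RV}.
Revealing the randomness in stages, and branching into many runs at each stage, is the idea behind the branching overlap gap property of Huang and Sellke~\cite{HS}.
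That property has been used to show that greedy procedures are optimal among online algorithms for graph alignment~\cite{DGH} and for dense submatrices~\cite{BGG}.
An online algorithm makes its decisions in a given order, whereas a factor comes with no order at all.
Constructing a suitable order is the main step of our proof.

\section{Proof strategy}\label{sec_outline}

\noindent
Both bounds in Theorem~\ref{thm_main} come from one differential equation.
The greedy algorithm follows it, and every factor obeys the corresponding differential inequality.

Throughout we write $L=\log d$ and assume that $d$ is large.
Asymptotic notation refers to $d\to\infty$, unless $n$ is present, in which case $n\to\infty$ first.
The {\em mass} of a random set on $T_d$ is $d$ times its density.
We write $N(v)$ for the set of neighbours of $v$ and put $N[v]=N(v)\cup\{v\}$.
Further, $H$ is the Shannon entropy and $h$ is the binary entropy function, which satisfies $h(p)\leq p\log(\eul/p)$.
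A uniform label can simulate a label from any standard probability space, so we add independent coordinates to the labels whenever convenient.

\subsection{The greedy trajectory}
Let $\psi(r)=r\log r-r+1$, an increasing bijection from $(1,\infty)$ to $(0,\infty)$.
For $x>0$ define $r(x)>1$ by $\psi(r(x))=1/x$, and put
\[
M(D)=D\,r(D/L),\qquad
\varphi(x)=\int_0^x\frac{\dd y}{y\,r(y)},\qquad
\Phi(D)=\varphi(D/L)=\int_0^D\frac{\dd y}{M(y)}.
\]
Thus $D\psi(M(D)/D)=L$.
In other words, $M(D)$ is the point at which the Chernoff bound for a Poisson variable of mean $D$ equals $1/d$.

The motivation is as follows.
Suppose that the undominated vertices have mass $D$ and are scattered at random.
Then the best $1/d$ fraction of all vertices have about $M(D)$ undominated neighbours each.
If we keep selecting such vertices, $D$ should depend on the selected mass $a$ according to $\mathrm dD/\mathrm da=-M(D)$.
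The mass needed to finish is then $\Phi(D)$.

\begin{fact}\label{fact_M}
\begin{enumerate}[(i)]
\item The function $M(D)$ is increasing, $M(D)/D$ is decreasing, and $D<M(D)\leq2(D+L)$.
\item We have $\varphi(x)\to0$ as $x\to0$, and $\varphi(x)-\log x$ decreases to $\kappa$ as $x\to\infty$. In particular, $\Phi(D)\geq\log(D/L)+\kappa$ for all $D>0$.
\end{enumerate}
\end{fact}
\begin{proof}
For $M>D$ the expression $D\psi(M/D)=M\log(M/D)-M+D$ increases in $M$ and decreases in $D$.
Hence $M(D)$ is increasing.
The rest of (i) holds because $r$ is decreasing and $\psi(r)\geq r/2-1$.
For (ii), substitute $y=1/\psi(r)$ and integrate by parts:
\[
\varphi(x)=\int_{r(x)}^\infty\frac{\psi'(r)}{r\psi(r)}\dd r=\frac{\log x}{r(x)}+\int_{r(x)}^\infty\frac{\log\psi(r)}{r^2}\dd r.
\]
The first integrand is $O(r^{-2})$ at infinity, so $\varphi(x)\to0$ as $x\to0$.
As $x\to\infty$ we have $r(x)=1+O(x^{-1/2})$.
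Thus $\varphi(x)-\log x$ tends to $\int_1^\infty r^{-2}\log\psi(r)\dd r$, and the substitution $t=1/r$ turns this integral into~\eqref{eqkappa}.
The convergence is monotone since $\varphi'(x)<1/x$.
\end{proof}

In Section~\ref{sec_greedy} we turn the heuristic into an algorithm.

\begin{proposition}\label{prop_greedy}
For every $\zeta>0$ there is $C$ such that for all large $d$ there exists a factor of radius at most $C\log^*d$ that is a total dominating set of $T_d$ of mass at most $L-\log L+\kappa+\zeta$.
\end{proposition}

\subsection{Decoupling}
The only external result used in the lower bound is the following combination of the edge--vertex and star--edge entropy inequalities.

\begin{fact}[\cite{BS}; see also {\cite[Section~1.1]{BGH}}]\label{fact_entropy}
Let $Y$ be a factor on $T_d$ with finitely many values and let $v\in N(o)$. Then
\[
H(Y_{N[o]})\geq\frac d2H(Y_o,Y_v)\geq(d-1)H(Y_o).
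\]
\end{fact}

So the values of a factor of small entropy are almost independent on a star.
We need this also when part of every label is known.
Call a $\sigma$-algebra $\cF$ {\em admissible} if it is generated by $(\pi(\omega_v))_{v\in T_d}$ for some measurable map $\pi$ into a standard Borel space.
The trivial $\sigma$-algebra is admissible.
For a finite family $W=(W_i)$ of random variables, let $\tilde W$ denote a {\em decoupled copy}: given $\cF$, the $\tilde W_i$ are independent and each has the same conditional law as $W_i$.

\begin{proposition}\label{prop_decouple}
Let $Y$ be a factor with finitely many values, let $\cF$ be admissible, and let $g$ be a bounded real function that may depend $\cF$-measurably on the labels.
\begin{enumerate}[(i)]
\item For $W=(Y_v)_{v\in N[o]}$ we have
\[
\ex[g(W)]\leq2H(Y_o\mid\cF)+\ex\big[\eul^{g(\tilde W)}-1\big].
\]
\item Let $W=(Y_{N[v]})_{v\in N(o)}$, regarded as a family of $d$ random variables, and let $B\in\cF$ be an event on which $Y_o=0$. Then
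\[
\ex[\one_B\,g(W)]\leq2H(Y_o\mid\cF)+\ex\big[\one_B(\eul^{g(\tilde W)}-1)\big].
\]
\end{enumerate}
\end{proposition}

We prove this in Section~\ref{sec_decouple}.
Although (ii) involves about $d^2$ vertices, its error term is still twice the conditional entropy of a single vertex.

\subsection{Entry times}\label{sec_entry}
Fix a dominating set $S$ of $T_d$ that is a factor of finite radius and whose mass $s$ satisfies
\begin{equation}\label{eqs}
L-2\log L\leq s\leq L-\tfrac12\log L.
\end{equation}
Section~\ref{sec_main} reduces the general case to this one.
All error terms below are uniform in $S$ and in its radius.
Set
\[
\delta=L^{-2},\qquad\eta=L^{-1/10}.
\]

We reveal the labels gradually.
Give every vertex $v$ an independent time $\tau_v$, uniform on $[0,1]$.
Let $\cF_t$ be generated by all the times and by the labels $\omega_v$ with $\tau_v\leq t$.
This $\sigma$-algebra is admissible for the enlarged labels $(\omega_v,\tau_v)$.
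Consider the martingales
\[
x_t(v)=\pr[v\in S\mid\cF_t],
\]
which run from $x_0(v)=s/d$ to $x_1(v)=\one\{v\in S\}$.
Since $S$ has finite radius, $t\mapsto x_t(o)$ is a right-continuous step function that jumps only at the times $\tau_v$ of the vertices in a fixed ball.
The probability of a jump in $(t,t']$ therefore tends to zero with $t'-t$.
It follows that $q(t)=d\,\ex[x_t(o)^2]$ is continuous.
It is also non-decreasing, with $q(0)=s^2/d$ and $q(1)=s$.
By~\eqref{eqs} we can choose $t_0\in(0,1)$ such that
\begin{equation}\label{eqt0}
q(t_0)=L-5\log L.
\end{equation}

A vertex {\em enters} at the first time $t\geq t_0$ at which its chance of belonging to $S$ exceeds $\delta$.
For $t\in[t_0,1]$ let
\[
A_t=\{v:\ x_{t'}(v)>\delta\text{ for some }t'\in[t_0,t]\},\qquad S_t=S\cap A_t.
\]
The set $A_t$ is $\cF_t$-measurable, but $S_t$ need not be.
The sets $S_t$ increase to $S_1=S$, and this is the order in which we examine $S$.
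Let $U_t$ be the set of vertices not dominated by $S_t$.
Write $a(t)$ for the mass of $S_t$ and $D(t)$ for the mass of $U_t$.
Then $a(1)=s$ and $D(1)=0$.

\begin{fact}\label{fact_entry}
The function $a$ is continuous and $s-a(t_0)\leq6\log L$.
Moreover, for all $t\in[t_0,1]$ the set $A_t$ has mass at most $L^3$, and
\begin{equation}\label{eqH}
d\,H(\one\{o\in S_t\}\mid\cF_t)\leq31\log^2L.
\end{equation}
\end{fact}
\begin{proof}
Continuity follows as for $q$.
By Doob's maximal inequality, $A_t$ has mass at most $s/\delta\leq L^3$.
For $t\geq t_0$ we have
\[
d\,\ex[x_t(o)(1-x_t(o))]=s-q(t)\leq5\log L.
\]
Hence $s-a(t_0)=d\,\ex[x_{t_0}(o)\one\{x_{t_0}(o)\leq\delta\}]\leq5\log L/(1-\delta)$.
Finally, $h(x)\leq\Lambda x+\log(1+\eul^{-\Lambda})$ for all $\Lambda>0$.
Since $h(x)=h(1-x)$, this implies $h(x)\leq2\Lambda x(1-x)+\eul^{-\Lambda}$.
With $\Lambda=3\log L$, the left side of~\eqref{eqH} is therefore
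\[
d\,\ex[\one\{o\in A_t\}h(x_t(o))]\leq30\log^2L+1.\qedhere
\]
\end{proof}

\subsection{No head start}
At time $t_0$ the vertices that have entered dominate no more than a random set of the same mass would.
The reason is that so much variance remains at this time that the revealed labels cannot yet have produced a noticeable advantage.

\begin{proposition}\label{prop_start}
We have $D(t_0)\geq(1-o(1))\,d\,\eul^{-a(t_0)}$.
\end{proposition}

The proof, in Section~\ref{sec_start}, consists of two applications of Proposition~\ref{prop_decouple}(i).

\subsection{The speed limit}
After time $t_0$, an entering vertex of $S$ dominates on average at most about $M(D)$ new vertices.
This is the central estimate of the paper.

\begin{proposition}\label{prop_speed}
If $t_0\leq t<t'\leq1$ and $D(t)\geq L^{19/20}$, then
\[
D(t)-D(t')\leq(1+4\eta)\,M(D(t))\,(a(t')-a(t))+\frac{D(t)}{\sqrt L}.
\]
\end{proposition}

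Vertices with many more than $M(D(t))$ neighbours in $U_t$ may exist, and we must show that the entering vertices do not concentrate on them.
Section~\ref{sec_speed} distinguishes two kinds of excess.
An excess that can be predicted from $\cF_t$ is rarely used, because a vertex outside $A_t$ belongs to $S$ with conditional probability at most $\delta$.
An excess that cannot be predicted requires conditional entropy, of which~\eqref{eqH} leaves very little.

\subsection{The optimum}
For Corollary~\ref{cor_gap} we also need to know that smaller dominating sets exist.

\begin{proposition}\label{prop_opt}
For every $\eps>0$ and all large $d$ we have $\gamma(\G_{n,d})\leq(L-2\log L+\eps)n/d$ w.h.p.
\end{proposition}

We verify this in Section~\ref{sec_opt}, and Section~\ref{sec_main} assembles the pieces.

\section{Proof of Proposition~\ref{prop_greedy}}\label{sec_greedy}

\noindent
The algorithm builds its set in rounds, in the manner of R\"odl's nibble~\cite{Rodl}.
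Call a vertex {\em uncovered} if none of its neighbours has joined the set so far.
In round $0$ every vertex joins with probability $p_0$.
In round $j\geq1$ every vertex tosses a coin with success probability $p_j$.
It joins if the toss succeeds and it has exactly $M_j$ uncovered neighbours at the start of the round.
After the last round, every uncovered vertex adds its neighbour with the least label.
The result is a total dominating set, and each round increases the radius by at most two.
We first analyse one round and then choose the parameters.

\subsection{One round}
Whether the vertices on one side of the bipartition of $T_d$ join depends only on their own coins and on which vertices of the other side are covered.
So we may regard one side as {\em selectors} and the other as {\em targets}.
Cut an edge between a selector $v$ and a target $w$, and run the algorithm on each of the two components.
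In the component of $w$ the missing neighbour never joins, and $u_j$ denotes the probability that $w$ is uncovered at the start of round $j$.
In the component of $v$ the missing neighbour always counts as uncovered, and $\alpha_j$ denotes the probability that $v$ first joins in round $j$.

As long as a target is uncovered, the branches at its neighbours evolve as independent copies of the second process.
This follows by induction over the rounds, and it gives
\begin{equation}\label{equ}
u_j=(1-\alpha_0-\dots-\alpha_{j-1})^{d-1}.
\end{equation}
In the full tree the exponent is $d$, so there a target is uncovered with probability at most $u_j$.
Similarly, until a selector first joins, the branches at its neighbours evolve as independent copies of the first process.
These copies are independent of the selector's coins.
Hence in the full tree a selector first joins in round $j\geq1$ with probability at most $p_j\pr[\Bin(d,u_j)=M_j]$.
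Moreover, since a selector whose earlier tosses all failed has not yet joined,
\begin{equation}\label{eqalpha}
1-\sum_{i<j}p_i\ \leq\ \frac{\alpha_j}{p_j\,\pr[\Bin(d-1,u_j)=M_j-1]}\ \leq\ 1.
\end{equation}

Put $D_j=du_j$, which depends only on the parameters of the earlier rounds.
Given $M_j$ and a {\em budget} $b_j\in(0,1]$, we set
\[
p_j=\frac{b_j}{d\,\pr[\Bin(d,u_j)=M_j]}.
\]
Then round $j$ adds mass at most $b_j$.
Fix $0<\eps\leq10^{-8}$; until the end of this section the error terms may depend on $\eps$.
Our choices will satisfy
\begin{equation}\label{eqcond}
j\leq L,\qquad\eps\leq D_j\leq M_j=O(L),\qquad D_j\psi(M_j/D_j)\leq(1-\eps+o(1))L.
\end{equation}
Under these conditions Stirling's formula gives
\[
\pr[\Bin(d,u_j)=M_j]=(1+o(1))\,\eul^{-D_j}D_j^{M_j}/M_j!\geq d^{-1+\eps-o(1)}.
\]
Thus $p_j\leq d^{-\eps/2}$.
We will also have $p_0=O(L/d)$, so that $\sum_{i\leq j}\alpha_i\leq\sum_{i\leq j}p_i=o(1)$.
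Since
\[
\pr[\Bin(d-1,u_j)=M_j-1]=\frac{M_j}{D_j}\,\pr[\Bin(d,u_j)=M_j],
\]
equations~\eqref{equ} and~\eqref{eqalpha} yield
\begin{equation}\label{eqround}
D_{j+1}=D_j\exp\big(-(1+o(1))\,b_jM_j/D_j\big).
\end{equation}

\subsection{The schedule}
Choose $p_0$ so that $D_1=d(1-p_0)^{d-1}=L/\eps$.
Then round $0$ adds mass $L-\log L+\log\eps+o(1)$.

While $D_j\geq\eps L$, take
\[
M_j=\big\lceil(1-\eps)M(D_j)+\eps D_j\big\rceil,\qquad b_j=\eps D_j/M_j.
\]
The last condition in~\eqref{eqcond} holds because $\psi$ is convex and $\psi(1)=0$.
By~\eqref{eqround} we have $D_{j+1}=D_j\eul^{-(1+o(1))\eps}$.
So this phase lasts $O(1)$ rounds, and $D_j-D_{j+1}\geq(1-\eps)\eps D_j$.
As $M$ is increasing,
\[
b_j\leq\frac{D_j-D_{j+1}}{(1-\eps)^2M(D_j)}\leq\frac{\Phi(D_j)-\Phi(D_{j+1})}{(1-\eps)^2}.
\]
The phase therefore adds mass at most $(1-\eps)^{-2}\varphi(1/\eps)$.

While $\eps\leq D_j<\eps L$, put $\rho_j=(L/D_j)^{1/4}\geq\eps^{-1/4}\geq100$ and take
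\[
M_j=\lceil L/\rho_j\rceil,\qquad b_j=1/\rho_j.
\]
Now $D_j\psi(M_j/D_j)\leq M_j\log(M_j/D_j)=(3+o(1))L\log(\rho_j)/\rho_j\leq L/2$, as~\eqref{eqcond} requires.
By~\eqref{eqround},
\[
\rho_{j+1}=\rho_j\exp\big((1+o(1))\rho_j^2/4\big)\geq\eul^{\rho_j}\geq2\rho_j.
\]
So this phase lasts at most $\log^*d$ rounds and adds mass at most $2\eps^{1/4}$.
Once $D_j<\eps$ we stop, and the final step adds mass at most $\eps$.

Altogether the radius is $O(\log^*d)$ and the mass is at most
\[
L-\log L+\log\eps+(1-\eps)^{-2}\varphi(1/\eps)+2\eps^{1/4}+\eps+o(1).
\]
By Fact~\ref{fact_M}(ii), the sum of the four terms involving $\eps$ tends to $\kappa$ as $\eps\to0$.
Choosing $\eps$ small in terms of $\zeta$ completes the proof.\qed

\section{Proof of Proposition~\ref{prop_decouple}}\label{sec_decouple}

\noindent
For $i=0,1,2$ let $H_i$ be the conditional entropy, given $\cF$, of the restriction of $Y$ to the ball of radius $i$ around $o$.
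By invariance the centre of the ball is immaterial.

\begin{lemma}\label{lem_cond}
We have $H_1\geq(d-1)H_0$ and $H_2\geq(d-1)H_1$.
\end{lemma}
\begin{proof}
Let $\cF$ be generated by $(\pi(\omega_v))_v$.
At every vertex $v$, draw $k$ new labels independently from the conditional law of $\omega_v$ given $\pi(\omega_v)$.
The resulting $k$-tuples are i.i.d.\ over $v$.
Applying the rule that defines $Y$ to each of the $k$ labellings gives a factor $(Y^1,\dots,Y^k)$.
Given $\cF$, its components are independent copies of $Y$.

Let $V$ be a finite set of vertices.
Given the empirical distribution of $Y^1_V,\dots,Y^k_V$, this sequence is a uniformly random arrangement and is independent of $\cF$.
The empirical distribution takes only polynomially many values in $k$.
Hence the mutual information between the sequence and $\cF$ is $O(\log k)$ as $k\to\infty$, and
\[
\lim_{k\to\infty}\frac1kH(Y^1_V,\dots,Y^k_V)=H(Y_V\mid\cF).
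\]
Applying Fact~\ref{fact_entropy} to $(Y^1,\dots,Y^k)$ and letting $k\to\infty$ proves the first inequality.

For the second, add independent uniform labels $\xi_v$.
Let $Y'_v$ consist of $Y_v$ followed by the values of $Y$ at the neighbours of $v$, listed in increasing order of $\xi$.
Then $Y'$ is a factor with finitely many values, and the $\sigma$-algebra $\cF'$ generated by $\cF$ and $\xi$ is admissible.
Given $\xi$, the variables $Y'_o$ and $Y'_{N[o]}$ carry the same information as the restrictions of $Y$ to the balls of radius $1$ and $2$.
Since $\xi$ is independent of $Y$ and $\cF$ jointly, we have $H(Y'_o\mid\cF')=H_1$ and $H(Y'_{N[o]}\mid\cF')=H_2$.
Now apply the first inequality to $Y'$ and $\cF'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_decouple}]
For probability measures $P,Q$ on a finite set, the Gibbs variational principle gives
\begin{equation}\label{eqGibbs}
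\ex_P[g]\leq\mathrm{KL}(P\|Q)+\log\ex_Q[\eul^g]\leq\mathrm{KL}(P\|Q)+\ex_Q[\eul^g-1].
\end{equation}
We apply this to the conditional laws $P$ of $W$ and $Q$ of $\tilde W$ given $\cF$.
The divergence of a joint law from the product of its marginals equals the sum of the marginal entropies minus the joint entropy.
In case (i), Lemma~\ref{lem_cond} therefore gives
\[
\ex[\mathrm{KL}(P\|Q)]=(d+1)H_0-H_1\leq2H_0.
\]

In case (ii), let $P'$ be the conditional law of $W$ given both $\cF$ and $Y_o$, and let $Q'$ be the product of its $d$ marginals.
On $B$ we have $P'=P$ and $Q'=Q$.
Each of the sets $N[v]$ with $v\in N(o)$ contains $o$, and their union is the ball of radius $2$.
Hence
\[
\ex[\one_B\,\mathrm{KL}(P\|Q)]\leq\ex[\mathrm{KL}(P'\|Q')]=d(H_1-H_0)-(H_2-H_0)\leq H_1-(d-1)H_0\leq2H_0,
\]
by Lemma~\ref{lem_cond} and the trivial bound $H_1\leq(d+1)H_0$.
In both cases the assertion follows from~\eqref{eqGibbs}.
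\end{proof}

\section{Proof of Proposition~\ref{prop_start}}\label{sec_start}

\noindent
Write $a=a(t_0)$ and let
\[
y(v)=\pr[v\in S_{t_0}\mid\cF_{t_0}]=x_{t_0}(v)\one\{v\in A_{t_0}\},\qquad
\bar D=d\,\ex\prod_{v\in N[o]}(1-y(v)).
\]
Thus $\bar D$ is the value that $D(t_0)$ would take if the vertices joined $S_{t_0}$ independently given $\cF_{t_0}$.

\begin{lemma}\label{lem_meanfield}
We have $\bar D\geq(1-o(1))\,d\,\eul^{-a}$.
\end{lemma}
\begin{proof}
Round $y(v)$ up to the nearest multiple $Y_v$ of $1/\lceil L^4\rceil$.
Then $Y$ is a factor with finitely many values in $[0,1]$.
It vanishes outside $A_{t_0}$, which has mass at most $L^3$.
Together with~\eqref{eqt0} this gives
\[
a\leq d\,\ex[Y_o]\leq a+\frac1L,\qquad d\,\ex[Y_o^2]\leq L-5\log L+\frac2L,\qquad
H(Y_o)\leq h\Big(\frac{L^3}d\Big)+\frac{L^3}d\log\lceil L^4\rceil\leq\frac{2L^4}d.
\]
Let $\Pi=\prod_{v\in N[o]}(1-Y_v)$, so that $\bar D\geq d\,\ex[\Pi]$.
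Let $\tilde\Pi$ be the same product formed from $d+1$ independent copies of $Y_o$.
Since $a\leq L$,
\[
\ex[\tilde\Pi]=(1+o(1))\,\eul^{-a},\qquad
\ex[\tilde\Pi^2]=\big(1-2\ex[Y_o]+\ex[Y_o^2]\big)^{d+1}\leq\frac{2d}{L^5}\,\eul^{-2a}.
\]
Apply Proposition~\ref{prop_decouple}(i) with the trivial $\sigma$-algebra and $g=-\lambda\Pi$, where $\lambda>0$.
As $\eul^{-z}-1\leq-z+z^2/2$ for $z\geq0$, we obtain
\[
\ex[\Pi]\geq\ex[\tilde\Pi]-\frac{4L^4}{\lambda d}-\frac\lambda2\,\ex[\tilde\Pi^2].
\]
For the best choice of $\lambda$ the two subtracted terms add up to $(8L^4\ex[\tilde\Pi^2]/d)^{1/2}\leq4\eul^{-a}/\sqrt L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_start}]
Apply Proposition~\ref{prop_decouple}(i) to the indicator of $S_{t_0}$, with $\cF=\cF_{t_0}$ and $g(W)=-\lambda\one\{W=0\}$, where $\lambda=L^{-1/4}$.
The event $W=0$ says that $o\in U_{t_0}$, and the event $\tilde W=0$ has probability $\bar D/d$.
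By~\eqref{eqH},
\[
-\lambda D(t_0)\leq62\log^2L-(1-\eul^{-\lambda})\bar D.
\]
Hence $D(t_0)\geq(1-\lambda/2)\bar D-62L^{1/4}\log^2L$.
Since $d\eul^{-a}\geq d\eul^{-s}\geq\sqrt L$ by~\eqref{eqs}, the assertion follows from Lemma~\ref{lem_meanfield}.
\end{proof}

\section{Proof of Proposition~\ref{prop_speed}}\label{sec_speed}

\noindent
Write $\cF=\cF_t$, $D=D(t)$ and $M=M(D)$, and put
\[
M_+=(1+\eta)M,\qquad\beta=\frac{6DL}{\eta d}.
\]
We need to control the number $Z=|N(o)\cap U_t|$ of undominated neighbours of $o$.
To this end let $w(v)=\pr[v\in U_t\mid\cF]$, take fresh uniform labels $\xi_v$, and define
\[
\tilde U=\{v:\xi_v\leq w(v)\},\qquad\tilde Z=|N(o)\cap\tilde U|,\qquad\mu=\ex[\tilde Z\mid\cF]=\sum_{v\in N(o)}w(v).
\]
The set $\tilde U$ is a factor of mass $D$.
Given $\cF$, the variable $\tilde Z$ is a sum of independent indicators.
The first lemma bounds the predictable excess.

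\begin{lemma}\label{lem_predict}
We have $\ex[(\mu-M_+)_+]\leq\ex[(\tilde Z-M_+)_+]\leq\beta$.
\end{lemma}
\begin{proof}
The first inequality is Jensen's.
Let $\lambda=\log(M_+/D)\geq\eta/2$.
If $X\sim\Bin(d,D/d)$, then
\[
\ex\big[\eul^{\lambda(X-M_+)_+}-1\big]\leq\ex\big[\eul^{\lambda(X-M_+)}\big]\leq\exp\big(-D\psi(M_+/D)\big)\leq\frac1d.
\]
Apply Proposition~\ref{prop_decouple}(i) to the indicator of $\tilde U$, with the trivial $\sigma$-algebra and $g=\lambda(\tilde Z-M_+)_+$.
In the decoupled copy the count $\tilde Z$ is replaced by $X$.
Since $h(D/d)\leq DL/d$, we obtain $\lambda\,\ex[(\tilde Z-M_+)_+]\leq(2DL+1)/d$.
\end{proof}

Define the $\cF$-measurable integers
\[
k=\big\lceil\max\{M_+,\mu\}\big\rceil+1,\qquad k'=k+2\lceil\eta k\rceil.
\]
The second lemma bounds the unpredictable excess.

\begin{lemma}\label{lem_surprise}
We have $d\,\ex[\one\{o\notin A_t\}(Z-k')_+]=O(\eta^{-1}\log^2L)$.
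\end{lemma}
\begin{proof}
Let $\theta_i=\pr[\tilde Z\geq i\mid\cF]$.
Since $k\geq M_++1$, Lemma~\ref{lem_predict} shows that $\ex[\theta_k]\leq\beta$.
By conditional independence,
\[
(i+1)\theta_{i+1}\leq\ex\big[\tilde Z\one\{\tilde Z\geq i+1\}\mid\cF\big]
=\sum_{v\in N(o)}w(v)\,\pr\big[\tilde Z-\one\{v\in\tilde U\}\geq i\mid\cF\big]\leq\mu\theta_i.
\]
Thus $\theta_{i+1}\leq\theta_i/(1+\eta)$ whenever $i\geq k+\lceil\eta k\rceil$.
As $k\geq D$, it follows that
\[
\theta_{k'+i}\leq\theta_k(1+\eta)^{-\eta k-i}\leq\theta_k\,\eul^{-\eta^2D/2}(1+\eta)^{-i}\qquad(i\geq0).
\]
Put $\lambda=\frac12\log(1+\eta)\geq\eta/4$.
Then
\begin{equation}\label{eqtail}
\ex\big[\eul^{\lambda(\tilde Z-k')_+}-1\big]\leq\sum_{i\geq1}\eul^{\lambda i}\,\ex[\theta_{k'+i}]
\leq\beta\,\eul^{-\eta^2D/2}\sum_{i\geq1}\eul^{-\lambda i}
\leq\frac{24DL}{\eta^2d}\,\eul^{-\eta^2D/2}\leq\frac1d,
\end{equation}
where the last step uses $\eta^2D\geq L^{3/4}$.

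Now let $Y$ be the indicator of $S_t$.
The event $B=\{o\notin A_t\}$ belongs to $\cF$, and $Y_o=0$ on $B$.
A vertex $v$ lies in $U_t$ if and only if $Y_{N[v]}=0$.
So $Z$ is a function of $W=(Y_{N[v]})_{v\in N(o)}$, and the same function of $\tilde W$ has the conditional law of $\tilde Z$.
Proposition~\ref{prop_decouple}(ii) with $g=\lambda(Z-k')_+$, together with~\eqref{eqH} and~\eqref{eqtail}, gives
\[
\lambda d\,\ex[\one_B(Z-k')_+]\leq62\log^2L+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_speed}]
Let $Q=S_{t'}\setminus S_t$, a set of mass $a(t')-a(t)$.
It is contained in $S\setminus A_t$, and so
\begin{equation}\label{eqdiffuse}
\pr[o\in Q\mid\cF]\leq x_t(o)\one\{o\notin A_t\}\leq\delta.
\end{equation}
Every vertex of $U_t\setminus U_{t'}$ is dominated by $Q$.
Any two adjacent vertices are exchanged by an automorphism of $T_d$.
Therefore
\[
D(t)-D(t')\leq d\sum_{v\in N[o]}\pr[o\in U_t,\,v\in Q]=d\sum_{v\in N[o]}\pr[v\in U_t,\,o\in Q]\leq d\,\ex[\one\{o\in Q\}(Z+1)].
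\]
We have $k\leq M_++2+(\mu-M_+)_+$ and $\eta M\to\infty$.
Hence
\[
Z+1\leq(1+2\eta)k+3+(Z-k')_+\leq(1+4\eta)M+2(\mu-M_+)_++(Z-k')_+.
\]
The middle term is $\cF$-measurable, so~\eqref{eqdiffuse} and Lemma~\ref{lem_predict} apply to it.
Lemma~\ref{lem_surprise} applies to the last term because $Q$ is disjoint from $A_t$.
We arrive at
\[
D(t)-D(t')\leq(1+4\eta)M\,(a(t')-a(t))+2\delta d\beta+O(\eta^{-1}\log^2L).
\]
Here $2\delta d\beta=12DL^{-9/10}$.
Since $D\geq L^{19/20}$, both error terms are $o(D/\sqrt L)$.
\end{proof}

\section{Proof of Proposition~\ref{prop_opt}}\label{sec_opt}

\noindent
We begin with the binomial random graph $\G(n,c/n)$, following~\cite{Frieze,GLS,WG}.

\begin{lemma}\label{lem_binomial}
For every $\eps\in(0,1)$ and all large $c$,
\[
\limsup_{n\to\infty}\frac{\ex[\gamma(\G(n,c/n))]}n\leq\frac{\log c-2\log\log c+2\eps}c.
\]
\end{lemma}
\begin{proof}
Let $\ell=\log c$ and $k=\lceil(\ell-2\log\ell+\eps)n/c\rceil$.
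Then $u=(1-c/n)^k$ converges to $\eul^{-\eps}\ell^2/c$.
Fix a set $P$ of $\lfloor n/\ell^3\rfloor$ vertices, and let $X$ count the $k$-subsets of $P$ that dominate every vertex outside $P$.
Two $k$-subsets with $\alpha k$ common elements both dominate a given vertex outside $P$ with probability $1-2u+u^{2-\alpha}$.
Therefore
\[
\frac{\ex[X^2]}{\ex[X]^2}\leq\sum_\alpha p_\alpha\eul^{nf(\alpha)},\qquad f(\alpha)=\frac{u^2(u^{-\alpha}-1)}{(1-u)^2},
\]
where $p_\alpha$ is the probability that two independent random $k$-subsets of $P$ share $\alpha k$ elements.
For $\alpha>0$,
\[
p_\alpha\leq\binom k{\alpha k}\Big(\frac k{|P|}\Big)^{\alpha k}\leq\Big(\frac{\eul\ell^4}{\alpha c}\Big)^{\alpha k}.
\]
The function $f$ is convex and $f(0)=0$.
For large $c$ we obtain the following bounds.
\begin{itemize}
\item If $\alpha\leq c^{-1/2}$, then $f(\alpha)=O(\ell^5c^{-5/2})\leq c^{-9/4}$.
\item If $c^{-1/2}<\alpha\leq1/2$, then $f(\alpha)\leq2\alpha f(1/2)=O(\alpha\ell^3c^{-3/2})$, while $p_\alpha\leq\eul^{-\alpha k}\leq\eul^{-\alpha n/c}$.
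\item If $\alpha>1/2$, then $f(\alpha)\leq\alpha f(1)\leq\alpha\eul^{-\eps/2}\ell^2/c$, while $p_\alpha\leq\exp(-\alpha n(\ell-5\log\ell)^2/c)$.
\end{itemize}
In the last two cases $p_\alpha\eul^{nf(\alpha)}\leq1$.
By the Cauchy--Schwarz inequality, $\pr[X>0]\geq\exp(-nc^{-9/4})/(k+1)$.

Let $Y$ be the least number of vertices outside $P$ that a $k$-subset of $P$ leaves undominated.
Changing the edges between one such vertex and $P$ changes $Y$ by at most one.
The bounded differences inequality gives $\pr[Y=0]\leq\exp(-2\ex[Y]^2/n)$.
Since $Y=0$ whenever $X>0$, we find that $\ex[Y]\leq nc^{-9/8}$ for large $n$.
An optimal subset can be chosen without looking at the edges inside $P$, so in expectation it leaves at most $u|P|$ vertices of $P$ undominated.
Adding all undominated vertices gives $\ex[\gamma]\leq k+nc^{-9/8}+n/(c\ell)$, which suffices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_opt}]
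We use the configuration model, leaving one uniformly random half-edge unmatched if their number is odd.
Let $G_0$ be the multigraph formed by $m=\lfloor(d-d^{2/3})n/2\rfloor$ independent uniformly random ordered pairs of vertices.
Given its degrees $(d_v)$, it is distributed as the configuration model with these degrees.
The surplus $\Delta=\sum_v(d_v-d)_+$ satisfies $\ex[\Delta]\leq n/d^3$ by the Chernoff bound, and $\Delta\leq n$ w.h.p.\ by the bounded differences inequality.

Let $G_1$ be the configuration model with degrees $\max\{d_v,d\}$, and mark $d_v$ of the half-edges at each vertex $v$.
There are $2m$ marked half-edges out of $dn+\Delta$.
By Chebyshev's inequality, w.h.p.\ at least $m'=\lceil(d-3d^{2/3})n/2\rceil$ edges of $G_1$ join two marked half-edges.
In that case choose $m'$ of these edges at random.
By symmetry they form a uniformly random matching of size $m'$ on the marked half-edges, exactly as $m'$ random edges of $G_0$ do.
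So up to an error $o(1)$ in total variation, $G_1$ contains $m'$ independent uniformly random pairs.
These can in turn be coupled to contain $\G(n,c/n)$ w.h.p., where $c=d-4d^{2/3}$.
Hence $\ex[\gamma(G_1)]\leq\ex[\gamma(\G(n,c/n))]+o(n)$.

Now delete the $\Delta$ surplus half-edges of $G_1$ one at a time, and whenever two half-edges are unmatched, join them.
By symmetry the matching stays uniform, so we end up with the $d$-regular configuration model $G_2$.
Each step destroys at most one edge and therefore increases $\gamma$ by at most one.
Lemma~\ref{lem_binomial} thus shows that $\ex[\gamma(G_2)]\leq(L-2\log L+\eps/2)n/d$ for large $d$ and $n$.
A switching of two edges changes $\gamma$ by at most two, so $\gamma(G_2)=\ex[\gamma(G_2)]+o(n)$ w.h.p.\ by Azuma's inequality.
Finally, $G_2$ is simple with probability bounded away from zero as $n\to\infty$, and given this event it is distributed as $\G_{n,d}$; see~\cite{Wormald} for these two standard facts.
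\end{proof}

\section{Proofs of the main results}\label{sec_main}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The upper bound is Proposition~\ref{prop_greedy}.
For the lower bound, let $S$ be a factor of mass $s$ that dominates $T_d$.

We first reduce to the setting of Section~\ref{sec_entry}.
By martingale convergence, for every $\zeta>0$ there is a factor $S'$ of finite radius with $\pr[o\in S\triangle S']\leq\zeta$.
Adding to $S'$ the vertices that it fails to dominate gives a dominating factor of finite radius and of density at most $s/d+(d+2)\zeta$.
So we may assume that $S$ has finite radius.
If $s>L-\frac12\log L$, there is nothing to prove.
If $s<L-2\log L$, we add independent random vertices until $s=L-2\log L$; the bound proved below then shows that this case cannot occur.
Hence we may assume~\eqref{eqs}.

By Fact~\ref{fact_entry} there are times $t_0<t_1<\dots<t_K=1$ with $K=O(\eta^{-1}\log L)$ such that all increments $b_j=a(t_{j+1})-a(t_j)$ are at most $\eta$.
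Put $D_j=D(t_j)$.
This sequence is non-increasing and $D_K=0$.
Let $J$ be the first index with $D_J<L^{19/20}$.
For $j<J$, Proposition~\ref{prop_speed} gives
\begin{equation}\label{eqstep}
D_j-D_{j+1}\leq(1+4\eta)M(D_j)\,b_j+D_j/\sqrt L.
\end{equation}
By Fact~\ref{fact_M}(i) we have $M(D_j)\leq4L^{1/20}D_j$.
So~\eqref{eqstep} implies $D_{j+1}\geq(1-O(L^{-1/20}))D_j$.
Since $M(y)/y$ is decreasing, it follows that $M(y)\geq(1-O(L^{-1/20}))M(D_j)$ for all $y\in[D_{j+1},D_j]$.
Using~\eqref{eqstep} again, together with $D_j\leq M(D_j)$, we obtain
\[
\Phi(D_j)-\Phi(D_{j+1})=\int_{D_{j+1}}^{D_j}\frac{\dd y}{M(y)}\leq\big(1+O(L^{-1/20})\big)\big(b_j+L^{-1/2}\big).
\]
We sum over $j<J$.
The increments $b_j$ add up to at most $s-a(t_0)\leq6\log L$, and $K/\sqrt L=o(1)$.
Moreover, $\Phi(D_J)\leq\varphi(L^{-1/20})=o(1)$ by Fact~\ref{fact_M}(ii).
Consequently
\[
\Phi(D_0)\leq s-a(t_0)+o(1).
\]
On the other hand, Fact~\ref{fact_M}(ii) and Proposition~\ref{prop_start} give
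\[
\Phi(D_0)\geq\log(D_0/L)+\kappa\geq L-a(t_0)-\log L+\kappa-o(1).
\]
The term $a(t_0)$ cancels, and we conclude that $s\geq L-\log L+\kappa-o(1)$, uniformly in $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_gap}]
Run on $T_d$, the algorithm defines a factor of finite radius.
Let $p$ be its density and let $p'$ be the probability that it leaves $o$ undominated.
W.h.p.\ all but $o(n)$ balls of any fixed radius in $\G_{n,d}$ are trees, and given the graph, the decisions of distant vertices are independent.
By Chebyshev's inequality, w.h.p.\ the output has $pn+o(n)$ vertices and leaves $p'n+o(n)$ vertices undominated.
The assumption forces $p'=0$, so $p\geq\gloc(d)$.
The claim now follows from Theorem~\ref{thm_main} and Proposition~\ref{prop_opt}, applied with $\eps/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_girth}]
Take the factor from Proposition~\ref{prop_greedy} with $\zeta=\eps$, and let $R=O(\log^*d)$ be its radius.
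In a $d$-regular graph of girth at least $2R+4$, every ball of radius $R+1$ is isomorphic to the corresponding ball of $T_d$.
So the same rule almost surely produces a total dominating set of this graph, of expected size at most $(L-\log L+\kappa+\eps)n/d$.
Some outcome is no larger than the expectation.
\end{proof}

\end{document}
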